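\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\Z}{\mathbb{Z}}

\title{On graphs without cycles of length $\ell$ modulo $k$ for odd $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Settling a conjecture of Burr and Erd\H{o}s, Bollob\'{a}s proved in 1977 that linearly many edges force a cycle of length $\ell$ modulo $k$ whenever this residue class contains an even integer. Erd\H{o}s asked for the best coefficient $c_{\ell,k}$. For odd $\ell<k$, the only value in the literature is, as far as we know, $c_{1,3}=5/3$. Bai, Grzesik, Li and Prorok conjectured that for odd $k>\ell\geq 3$ the extremal graph is $K_{a,n-a}$, where $a=(k+\ell-2)/2$. In this paper, we prove that $c_{\ell,k}=a$ for all odd $k>\ell\geq 5$, with no assumption that $k$ is large. For $\ell\geq 7$ and $n>1+2a(a-1)/(\ell-5)$, we also determine the extremal number exactly and show that $K_{a,n-a}$ is the only extremal graph. Finally, we determine $c_{1,k}$ and $c_{3,k}$ up to an absolute additive constant.
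\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $n(G)$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of a graph $G$, and $|P|$ for the length of a path or cycle $P$. An $(\ell\bmod k)$-cycle is a cycle whose length is congruent to $\ell$ modulo $k$, and $ex(n,\mathcal{C}_{\ell\bmod k})$ is the largest size of an $n$-vertex graph with no such cycle. A graph is \emph{pancyclic modulo $k$} if it has an $(\ell\bmod k)$-cycle for every $\ell$.

Let $k>\ell\geq 0$, and suppose that $k\Z+\ell$ contains an even integer. Bollob\'{a}s \cite{B77} proved the conjecture of Burr and Erd\H{o}s \cite{E76} that $ex(n,\mathcal{C}_{\ell\bmod k})=O(n)$. Erd\H{o}s asked for the least $c_{\ell,k}$ such that every $n$-vertex graph with at least $c_{\ell,k}n$ edges has an $(\ell\bmod k)$-cycle.

For $k\leq 4$ the answer is known. Chen and Saito \cite{CS94} obtained $c_{0,3}=2$, Dean {\it et al.} \cite{D+91} and Saito \cite{S92} obtained $c_{2,3}=3$, and Bai {\it et al.} \cite{BLPZ} obtained $c_{1,3}=5/3$. The values $c_{0,4}=19/12$ and $c_{2,4}=5/2$ are due to Gy\H{o}ri {\it et al.} \cite{G+26} and Gao {\it et al.} \cite{GLMX}. Bai, Chu, Li, Park and Ryu \cite{BCLPR} completed the corresponding list for $2$-connected graphs.

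For general $k$, Sudakov and Verstra\"{e}te \cite{SV17} expressed $c_{\ell,k}$, up to a constant factor, through the Tur\'{a}n number $ex(k,C_\ell)$. Chen {\it et al.} \cite{CLWWY} determined $c_{0,k}$ and $c_{2,k}$ for sufficiently large even $k$. For odd $k$, Bai, Grzesik, Li and Prorok \cite{BGLP} showed that $c_{0,k}=k-1$ and $c_{2,k}=k$. They also proved that $c_{\ell,k}\leq k-1$ whenever $k\geq3$ and $\ell\neq 2$, and proposed the following for odd residues.

\begin{conjecture}[Bai, Grzesik, Li and Prorok \cite{BGLP}]\label{conj}
Let $k>\ell\geq 3$ be odd and $a=(k+\ell-2)/2$. For $n\geq k+\ell$, we have $ex(n,\mathcal{C}_{\ell\bmod k})=a(n-a)$, and $K_{a,n-a}$ is the only extremal graph.
\end{conjecture}

Our main theorem answers the question of Erd\H{o}s for every odd residue $\ell\geq5$ and every odd modulus $k>\ell$.

\begin{theorem}\label{thm:main}
Let $k>\ell\geq 5$ be odd and $a=(k+\ell-2)/2$. For $n\geq 1$,
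\[
ex(n,\mathcal{C}_{\ell\bmod k})\leq f(n):=\max\Big\{\frac{k+3}{2}(n-1),\ a(n-a)\Big\},
\]
and $c_{\ell,k}=a$. Moreover, if $\ell\geq 7$ and $n>1+\frac{2a(a-1)}{\ell-5}$, then $ex(n,\mathcal{C}_{\ell\bmod k})=a(n-a)$ and $K_{a,n-a}$ is the only extremal graph.
\end{theorem}

The first new values are $c_{5,7}=5$, $c_{5,9}=6$ and $c_{7,9}=7$. We do not prove all of Conjecture~\ref{conj}. If $\ell=5$, or if $n$ is below the stated threshold, our bound may exceed the conjectured one by up to $a(a-1)$ edges. For $\ell=3$ we obtain $c_{3,k}$ only to within $2$ (see Section~\ref{sec:concluding}).

We start from the reduction that drives the proof in \cite{BCLPR}, and that also appears in \cite{BGLP,BLPZ}: the residues of the paths on the two sides of a $2$-cut add up, so a graph missing a residue has no $2$-cut with two rich sides. We then use the same addition inside a $3$-connected graph. One side is now a non-separating cycle $C$, and the other is an end block of $G-V(C)$. The block need only supply about half of the residues, since the two ways around $C$ double their number. In a bipartite graph $C$ has to be long, and the main difficulty is to show that the block keeps enough edges after $C$ is removed.

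Several other ingredients come from earlier work. Closing paths through nearly opposite vertices of a non-separating odd cycle is a method of Bondy and Vince \cite{BV98}, Fan \cite{F02}, and Liu and Ma \cite{LM18}. Choosing a cycle so as to maximize a component of its complement goes back to \cite{TT81,BV98}. Our induction on labelled graphs is related to the contraction arguments in \cite{LM18,GHLM} and to Diwan's work on weighted cycles \cite{D24}. The averaging in Claims~\ref{cl:label} and~\ref{cl:count}, in which the two ends of an edge exchange roles, is adapted from the proof of the Erd\H{o}s--S\'{o}s conjecture found by GPT-6 Astra; see Riordan and Scott \cite{RS26}.

\subsection*{Organization}

Section~\ref{sec:facts} describes the extremal graphs and gives basic facts on the cycles that we remove. Section~\ref{sec:lemmas} states the tools and two key lemmas. Theorem~\ref{thm:main} and these lemmas are proved in Section~\ref{sec:proofs}. Section~\ref{sec:concluding} deals with the residues $1$ and $3$ and poses a problem.

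\section{Extremal graphs and attached cycles}\label{sec:facts}

For $S\subseteq V(G)$, let $\rho(S)$ be the number of edges with at least one end in $S$. A graph on at least two vertices is \emph{$c$-dense} if $\rho(S)>c|S|$ for every nonempty proper subset $S$ of its vertices. If $c$ is an integer, such a graph has minimum degree at least $c+1$. We write $[p,q]=\{p,p+1,\ldots,q\}$, and for odd $k$ we put
\[
\theta=\frac{k+3}{2}.
\]

\subsection{The extremal graphs}

In this subsection $k,\ell,a$ and $f$ are as in Theorem~\ref{thm:main}. Note that $a\geq\theta\geq 5$.

\begin{fact}\label{fa:extremal}
For $n\geq 2a$, the graph $K_{a,n-a}$ has no $(\ell\bmod k)$-cycle. If $n>2a$, then joining a new vertex to two vertices of the larger part creates one.
\end{fact}

\begin{proof}
The least positive even member of $k\Z+\ell$ is $k+\ell=2a+2$, while all cycles of $K_{a,n-a}$ are even and have length at most $2a$. If $n>2a$, then any two vertices of the larger part are joined by a path of length $2a$.
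\end{proof}

Set
\[
f_0(n)=f(n)-\theta(n-1)=\max\Big\{0,\ \frac{\ell-5}{2}(n-1)-a(a-1)\Big\}.
\]

\begin{fact}\label{fa:f}
If $1\leq n_1,n_2<n$ and $n_1+n_2\leq n+1$, then $f_0(n_1)+f_0(n_2)$ is either zero or less than $f_0(n)$.
\end{fact}

\begin{proof}
The function $f_0$ is strictly increasing once it is positive. This settles the case in which exactly one term is positive. If both are positive, then their sum is at most $\frac{\ell-5}{2}(n-1)-2a(a-1)<f_0(n)$.
\end{proof}

\subsection{Attached cycles}\label{subsec:attached}

Let $C$ be a cycle of $G$. An \emph{arc} is a subpath of $C$. For $v\notin V(C)$, let $j(v)$ be the number of neighbors of $v$ on $C$. We call $C$ \emph{attached} if $Q=G-V(C)$ is connected and every vertex of $C$ has a neighbor in $Q$.

Suppose that $G$ is $2$-connected and triangle-free and that $C$ is attached. Then $n(Q)\geq 2$. If $Q$ has a cut-vertex, let $B$ be an end block of $Q$ and $b$ the cut-vertex in $B$. Otherwise, let $B=Q$ and let $b$ be any vertex of $B$. Put $S=V(B)\setminus\{b\}$. No vertex of $S$ is a cut-vertex of $Q$.

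\begin{fact}\label{fa:attached}
With this notation, the following hold.
\begin{itemize}
\item[$(1)$] We have $d_B(v)=d_G(v)-j(v)$ for $v\in S$, and $e(B)=\rho(S)-\sum_{v\in S}j(v)$. Some $v\in S$ has $j(v)\geq 1$.
\item[$(2)$] Let $z\in S$, and let $u\in V(C)$ be non-adjacent to $z$. There are a vertex $y\in V(B)\setminus\{z\}$ and an integer $\lambda$ such that $G$ has a cycle of length $\lambda+|P|+|P'|$ for every $(z,y)$-path $P$ in $B$ and every $(z,u)$-path $P'$ in $G[V(C)\cup\{z\}]$.
\end{itemize}
\end{fact}

\begin{proof}
All neighbors of $S$ lie in $V(B)\cup V(C)$, and $G-b$ is connected. This gives (1). For (2), the graph $Q-z$ is connected and contains a neighbor of $u$. So there is a path $R$ from $u$ to some $y\in V(B)\setminus\{z\}$ with all internal vertices in $Q-V(B)$. Then $P\cup R\cup P'$ is a cycle, and we take $\lambda=|R|$.
\end{proof}

\subsection{Spaced vertices}

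Let $a\geq 2$ be an integer, and let $C$ be a cycle of length $2h$ in a bipartite graph, where $h=a+g$ and $g\geq 2$. A vertex $v\notin V(C)$ is \emph{spaced} if no arc joining two neighbors of $v$ has length in $[4,2g]$. If $v$ is not spaced, then replacing such an arc by the path of length two through $v$ gives a cycle with length in $[2a+2,2h-2]$.

The neighbors of a spaced vertex $v$ divide $C$ into $j(v)$ \emph{gaps}; if $j(v)=1$, the only gap is $C$ itself. A gap is either \emph{short}, of length $2$, or \emph{wide}, of length at least $2g+2$. Let $t(v)$ be the number of wide gaps, with $t(v)=0$ if $j(v)=0$.

\begin{fact}\label{fa:spaced}
Let $v$ be spaced, $j=j(v)\geq 1$ and $t=t(v)$.
\begin{itemize}
\item[$(1)$] We have $t\leq j\leq 2t$, $(t-1)g+j\leq a$ and $4j\leq 2h$.
\item[$(2)$] If $j\geq 2$, then every arc containing all neighbors of $v$ on $C$ has length at least $4j-6$, and at most $j/2$ such arcs have length exactly $4j-6$.
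\end{itemize}
\end{fact}

\begin{proof}
Since $2g\geq4$, no two short gaps are consecutive, so $j\leq 2t$. Adding the lengths of the gaps gives $h\geq t(g+1)+(j-t)=tg+j$, and (1) follows. An arc as in (2) contains all gaps but one, so its length is at least $6(t-1)+2(j-t)\geq 4j-6$. Equality requires that $t=j/2$ and that the arc be the complement of a wide gap.
\end{proof}

\section{Some results used in the proofs}\label{sec:lemmas}

We need two known theorems. The first strengthens a result of Gao, Huo, Liu and Ma \cite{GHLM}. In a bipartite graph, the common difference in its conclusion must be two.

\begin{theorem}[Chiba, Ota and Yamashita \cite{COY}]\label{thm:COY}
Let $p\geq 1$, and let $H$ be a graph on at least four vertices with $x,y,b\in V(H)$ such that $x\neq y$ and $H+xy$ is $2$-connected. If every vertex outside $\{x,y,b\}$ has degree at least $p+1$, then $H$ has $p$ paths from $x$ to $y$ whose lengths form an arithmetic progression with common difference one or two.
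\end{theorem}

A cycle $C$ of $G$ is \emph{non-separating} if $G-V(C)$ is connected.

\begin{theorem}[Tutte \cite{T63}]\label{thm:Tutte}
The non-separating induced cycles of a $3$-connected graph generate its cycle space. In particular, if the graph is not bipartite, then one of them is odd.
\end{theorem}

The reduction across $2$-cuts takes the following form; compare \cite{BCLPR,BGLP}.

\begin{lemma}\label{lem:cut}
Let $k\geq 5$ be odd, and let $G$ be $2$-connected with $\delta(G)\geq\theta$. If $G$ is not pancyclic modulo $k$, then $G$ is $3$-connected.
\end{lemma}

\begin{proof}
Suppose that $\{x,y\}$ is a $2$-cut, and let $Q_1,Q_2$ be two components of $G-\{x,y\}$. Let $A_i\subseteq\Z_k$ be the set of residues of the lengths of the $(x,y)$-paths in $G[V(Q_i)\cup\{x,y\}]-xy$. Since $k$ is odd, Theorem~\ref{thm:COY} gives $|A_i|\geq (k+1)/2$. Hence $A_1$ meets $q-A_2$ for every $q\in\Z_k$, and $G$ is pancyclic modulo $k$.
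\end{proof}

The next two lemmas handle $3$-connected graphs.

\begin{lemma}\label{lem:nonbip}
Let $k\geq 5$ be odd. Every $3$-connected, $\theta$-dense, non-bipartite graph is pancyclic modulo $k$.
\end{lemma}

\begin{lemma}\label{lem:bip}
Let $k\geq5$ be odd, and let $a,c$ be integers with $2a+1\geq k$ and $c\geq\max\{a,k-a+3\}$. Let $G$ be a $3$-connected bipartite graph such that
\begin{itemize}
\item[$(1)$] $\delta(G)\geq c+1$;
\item[$(2)$] $\rho(S)\geq c|S|$ for every $S\subseteq V(G)$ with $n(G)-|S|\geq 2a$; and
\item[$(3)$] $G$ has no cycle of length $2a+2$.
\end{itemize}
Then $G$ is pancyclic modulo $k$.
\end{lemma}

Lemmas~\ref{lem:nonbip} and~\ref{lem:bip} are proved in Subsections~\ref{subsec:nonbip} and~\ref{subsec:bip}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat bipartite graphs.

\begin{claim}\label{cl:bipexact}
Let $G$ be a bipartite graph on $n\geq 2a$ vertices without $(\ell\bmod k)$-cycles. If $e(G)\geq a(n-a)$, then $G\cong K_{a,n-a}$.
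\end{claim}

\begin{proof}
We use induction on $n$. The case $n=2a$ is clear, so let $n>2a$. By induction, every subgraph on $n'$ vertices, where $2a\leq n'<n$, has at most $a(n'-a)$ edges. Hence $\rho(S)\geq a|S|$ whenever $n-|S|\geq 2a$.

Suppose first that some vertex $v$ has degree at most $a$. Then $G-v\cong K_{a,n-1-a}$ and $d_G(v)=a$. The neighbors of $v$ lie in one part of $G-v$, and by Fact~\ref{fa:extremal} this part has size $a$. Thus $G\cong K_{a,n-a}$.

Suppose now that $\delta(G)\geq a+1$. If $G$ is not $3$-connected, then it is the union of two proper induced subgraphs $G_1,G_2$ with at most two common vertices. Each $G_i$ contains two adjacent vertices outside $G_{3-i}$, so $n(G_i)\geq 2a+2$. This gives $e(G)\leq a(n+2-2a)<a(n-a)$, a contradiction. So $G$ is $3$-connected. Since $\ell\geq 5$, we have $a\geq k-a+3$. As $2a+2=k+\ell$, Lemma~\ref{lem:bip} applies with $c=a$ and yields an $(\ell\bmod k)$-cycle, a contradiction.
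\end{proof}

\begin{claim}\label{cl:general}
Let $G$ be an $n$-vertex graph without $(\ell\bmod k)$-cycles. If $e(G)>\theta(n-1)$ and $e(G)\geq a(n-a)$, then $G\cong K_{a,n-a}$.
\end{claim}

\begin{proof}
Let $G$ be a counterexample of minimum order. Then $n\geq2$, and every subgraph on $n'$ vertices, where $1\leq n'<n$, has at most $f(n')$ edges. The number $\xi=e(G)-\theta(n-1)$ is positive and at least $f_0(n)$. Fact~\ref{fa:f} with $n_2=1$ gives $f_0(n')<\xi$ for all $n'\in[1,n-1]$. So every nonempty proper subset $S$ of $V(G)$ satisfies
\[
\rho(S)\geq e(G)-f(n-|S|)>\theta|S|,
\]
that is, $G$ is $\theta$-dense.

If $G$ is not $2$-connected, then it is the union of two subgraphs of orders $n_1,n_2<n$ with $n_1+n_2\leq n+1$. Then $\xi\leq f_0(n_1)+f_0(n_2)$, contrary to Fact~\ref{fa:f}. Thus $G$ is $2$-connected. By Lemmas~\ref{lem:cut} and~\ref{lem:nonbip}, $G$ is bipartite. Now $n^2/4>\theta(n-1)$ gives $n>4\theta-2=2k+4>2a$, and Claim~\ref{cl:bipexact} gives a contradiction.
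\end{proof}

By Claim~\ref{cl:general}, $ex(n,\mathcal{C}_{\ell\bmod k})\leq f(n)\leq a(n-1)$. Together with Fact~\ref{fa:extremal}, this shows that $c_{\ell,k}=a$. If $\ell\geq7$ and $n>1+\frac{2a(a-1)}{\ell-5}$, then $n\geq 2a$ and $a(n-a)>\theta(n-1)$, so the same two statements give the last assertion. This proves the theorem.

\subsection{Proof of Lemma~\ref{lem:nonbip}}\label{subsec:nonbip}

Fix $r\in\{2,4\}$ and put $\kappa=k-r+3$. A subset of $\Z_k$ is \emph{thick} if it is a union, possibly empty, of translates of $[0,r-1]$. The \emph{weight} of a nonempty thick set $A$ is $w(A)=|A|-r+2\geq 2$, and $w(\emptyset)=0$.

Consider a triple $(H,y,A)$, where $H$ is a connected graph on at least two vertices, $y\in V(H)$ is its \emph{root}, and each $v\neq y$ has a thick \emph{label} $A(v)$. Its \emph{values} are the residues $\alpha+|P|$, where $v\neq y$, $\alpha\in A(v)$ and $P$ is a $(v,y)$-path in $H$. Its \emph{potential} is
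\[
\Phi(H,y,A)=2e(H)+\sum_{v\neq y}\big(w(A(v))-\kappa\big).
\]
We call the triple a \emph{labelled graph} if, for every $b\in V(H)$, each component of $H-b$ not containing $y$ has a vertex with a nonempty label.

\begin{claim}\label{cl:label}
If a labelled graph has positive potential, then every element of $\Z_k$ is one of its values.
\end{claim}

\begin{proof}
Let $(H,y,A)$ be a counterexample of minimum order, with potential $\Phi>0$. Since $H$ is connected, no label equals $\Z_k$. So all weights are at most $\kappa-2$, and $\Phi>0$ implies $n(H)\geq 3$.

Suppose first that $H$ is not $2$-connected. Root each block $F$ at its vertex $y_F$ nearest to $y$. The sets $V(F)\setminus\{y_F\}$ partition $V(H)\setminus\{y\}$, so the potentials of the blocks add up to $\Phi$. Take a block $F$ with positive potential. The component of $H-y_F$ containing $F-y_F$ avoids $y$, so it has a vertex $u$ with $A(u)\neq\emptyset$. Let $R$ be a shortest path in this component from $u$ to $F-y_F$, and add the elements of $A(u)+|R|$ to the label of its last vertex. Now $F$ is a smaller labelled graph with positive potential, so it has all values. Extending its paths by $R$ where needed, and by a fixed $(y_F,y)$-path, shows that $H$ has all values, a contradiction. So $H$ is $2$-connected.

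Let $U\neq\emptyset$ be the set of vertices with nonempty labels. For $u\in U$, define labels on $H-u$ by $A_u(v)=A(v)\cup(A(u)+1)$ if $v$ is adjacent to $u$, and $A_u(v)=A(v)$ otherwise. For $b\neq u$, every component of $H-u-b$ contains a neighbor of $u$. Hence $(H-u,y,A_u)$ is a labelled graph. All its values are values of $H$. Therefore its potential $\Phi_u$ is at most $0$, and no $A_u(v)$ equals $\Z_k$.

For a neighbor $v\neq y$ of $u\in U$, put $\gamma(u,v)=w(A_u(v))-w(A(v))$. If $v\notin U$, then $\gamma(u,v)=w(A(u))\geq 2$. If $v\in U$, then $\gamma(u,v)=|(A(u)+1)\setminus A(v)|$, and we claim that
\begin{equation}\label{eq:gain}
\gamma(u,v)+\gamma(v,u)\geq 2.
\end{equation}
Suppose that $|A(u)|=|A(v)|=k-1$. Since neither $A_u(v)$ nor $A_v(u)$ equals $\Z_k$, we get $A(u)+1=A(v)$ and $A(v)+1=A(u)$. Then $A(u)+2=A(u)$, which is impossible as $k$ is odd. So we may assume that $|A(u)|\leq k-2$. By thickness, every maximal interval of residues outside $A(u)$ is preceded by two elements of $A(u)$. Either there are two such intervals, or there is one with at least two elements. In both cases $|(A(u)+2)\setminus A(u)|\geq 2$. For each $q\in(A(u)+2)\setminus A(u)$, either $q-1\notin A(v)$ and $q-1$ is counted by $\gamma(u,v)$, or $q-1\in A(v)$ and $q$ is counted by $\gamma(v,u)$. This proves \eqref{eq:gain}.

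For each $u\in U$ we have
\[
\Phi\leq\Phi-\Phi_u=2d_H(u)+w(A(u))-\kappa-\sum_{v\in N_H(u)\setminus\{y\}}\gamma(u,v).
\]
Sum this over $U$. An edge within $U\cup\{y\}$ contributes at most $2$ to the right side, and any other edge contributes at most $0$. Thus
\begin{equation}\label{eq:sum}
|U|\,\Phi\leq 2e(H[U\cup\{y\}])+\sum_{u\in U}\big(w(A(u))-\kappa\big).
\end{equation}
If $U=V(H)\setminus\{y\}$, then the right side is $\Phi$ and $|U|\geq 2$, a contradiction. So $|U|+1<n(H)$. By \eqref{eq:sum}, the vertex set $K$ of some component of $H[U]$ satisfies
\[
2e(H[K\cup\{y\}])+\sum_{u\in K}\big(w(A(u))-\kappa\big)>0.
\]
Let $y'$ be the second vertex of a shortest path from $K$ to $y$; thus $y'=y$ if $y$ has a neighbor in $K$. Then $H[K\cup\{y'\}]$, rooted at $y'$, is a smaller labelled graph with positive potential, and so has all values. Continuing its paths along the shortest path to $y$ shows that $H$ has all values, a contradiction.
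\end{proof}

Now let $G$ be as in the lemma. Then $\delta(G)\geq\theta+1\geq 5$.

\setcounter{case}{0}
\begin{case}
$G$ contains a triangle $xyz$.
\end{case}

Take $r=2$, $H=G-\{x,z\}$ and $S=V(G)\setminus\{x,y,z\}$. For $v\in S$, let $A(v)=\{2,3\}$ if $v$ is adjacent to $x$, and $A(v)=\emptyset$ otherwise. Since $G$ is $3$-connected, $H$ is connected and, for every $b\in V(H)$, each component of $H-b$ contains a neighbor of $x$. So $(H,y,A)$ is a labelled graph. At most $|S|$ edges join $z$ to $S$, and hence
\[
\Phi(H,y,A)\geq 2(\rho(S)-|S|)-(k+1)|S|>0.
\]
A path in $H$ from a vertex $v$ with nonempty label to $y$ can be closed by either $yxv$ or $yzxv$. Thus every value is the residue of a cycle length, and Claim~\ref{cl:label} finishes this case.

\begin{case}
$G$ is triangle-free.
\end{case}

By Theorem~\ref{thm:Tutte}, we can take a shortest non-separating induced odd cycle $C=u_0u_1\ldots u_{2s}u_0$, where $s\geq 2$. Every vertex of $C$ has at least three neighbors outside $C$, so $C$ is attached. Let $Q,B,S$ be as in Subsection~\ref{subsec:attached}.

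We bound $j(v)$ for $v\in S$ as in \cite{LM18}. If $j(v)\geq2$, then some arc $R$ between consecutive neighbors of $v$ is odd, and $R$ forms an induced odd cycle with $v$. This cycle is non-separating, because $Q-v$ is connected and contains a neighbor of every vertex of $C$. Hence $|R|=|C|-2$. As $G$ is triangle-free, $v$ has exactly two neighbors on $C$, and they are at distance two on $C$.

Choose $z\in S$ with $j=j(z)$ maximum, so that $j\in\{1,2\}$. If $j=1$, assume that $z$ is adjacent to $u_0$. Then $G[V(C)\cup\{z\}]$ has $(z,u_s)$-paths of lengths $s+1$ and $s+2$. If $j=2$, assume that $z$ is adjacent to $u_1$ and $u_{2s}$. Then it has such paths of lengths $s,s+1,s+2,s+3$. In both cases $u_s$ is not adjacent to $z$. Let $y$ and $\lambda$ be given by Fact~\ref{fa:attached}(2) for $z$ and $u_s$.

Take $r=2j$, let $A(z)$ consist of the residues of these $r$ consecutive lengths, and let all other labels be empty. Since $B$ is a block, $(B,y,A)$ is a labelled graph. By Fact~\ref{fa:attached}(1), $2e(B)>2(\theta-j)|S|=\kappa|S|$, so its potential is positive. By Claim~\ref{cl:label} it has all values. Adding $\lambda$ to a value gives the residue of a cycle length of $G$. This proves the lemma.

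\subsection{Proof of Lemma~\ref{lem:bip}}\label{subsec:bip}

The hypotheses give $a\geq 2$ and $c\geq\theta\geq 4$. Call a cycle \emph{long} if its length is at least $2a+2$. By (3), long cycles have length at least $2a+4$. If an end of a path has $a+1$ neighbors on the path, then its farthest neighbor closes a long cycle. In particular, a longest path shows that long cycles exist.

\begin{claim}\label{cl:cycle}
$G$ has a long attached cycle $C$ such that every vertex of $G-V(C)$ that is not a cut-vertex of $G-V(C)$ is spaced.
\end{claim}

\begin{proof}
Consider first any long cycle $C=u_0u_1\ldots u_{2h-1}u_0$ such that $G[V(C)]$ has no shorter long cycle. A chord $u_0u_i$ forms two cycles with $C$, both of length at most $2a$. Hence $i$ is odd and $5\leq i\leq 2a-1$, and $u_0$ has at most $a$ neighbors on $C$. So every vertex of such a cycle has a neighbor outside the cycle.

We may therefore choose a long cycle $C$ and a component $Q$ of $G-V(C)$ with $n(Q)$ maximum and, subject to this, $|C|$ minimum. Let $W$ be the set of neighbors of $Q$ on $C$. By this choice,
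\begin{equation}\label{eq:W}
\text{every long cycle disjoint from $Q$ contains $W$ and has length at least $|C|$.}
\end{equation}
Thus every vertex of $C$ has a neighbor outside $C$, and every vertex outside $V(C)\cup V(Q)$ is spaced.

Suppose that $G-V(C)$ has another component $Q'$. Then $|W|\geq 3$, since $G$ is $3$-connected. Let $P=v_1\ldots v_p$ be a longest path in $Q'$ whose first vertex has a neighbor on $C$. All neighbors of $v_p$ in $Q'$ lie on $P$. By \eqref{eq:W}, $Q'$ has no long cycle, so $j(v_p)\geq1$. Reversing $P$, we see that all neighbors of $v_1$ in $Q'$ also lie on $P$. Put $j=\min\{j(v_1),j(v_p)\}$. One end of $P$ has at least $a+1-j$ neighbors on $P$, so $p\geq 2(a+1-j)$.

There are vertices $u,u'$ on $C$, adjacent to $v_1,v_p$ respectively, whose distance on $C$ is at least $2j-2$. This is trivial for $j=1$. If it fails for some $j\geq 2$, then for each of the at least $j$ neighbors $u$ of $v_1$ on $C$, the arc of length $4j-6$ centered at $u$ contains all neighbors of $v_p$ on $C$. These arcs exist and are distinct, as $|C|\geq 4j$. Since $j(v_p)\geq j$, this contradicts Fact~\ref{fa:spaced}(2).

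If $u=u'$, then $j=1$ and $uPu$ is a cycle of length $p+1\geq 2a+1$. If $u\neq u'$, then each of the two arcs between $u$ and $u'$ completes $uPu'$ to a cycle of length at least $p+1+2j-2\geq 2a+1$. All these cycles are even and hence long. Now \eqref{eq:W} gives $W\subseteq\{u,u'\}$, a contradiction. So $Q=G-V(C)$, and $C$ is attached.

Finally, suppose that $v\in V(Q)$ is not spaced and that $Q-v$ is connected. Replacing a suitable arc $R$ of length at least four by the path through $v$ gives a long cycle. The second vertex of $R$ is not adjacent to $v$, so it has a neighbor in $Q-v$. Thus $Q-v$ and the at least three internal vertices of $R$ lie in one component of the complement of the new cycle. This contradicts the choice of $Q$.
\end{proof}

Let $C=u_0u_1\ldots u_{2h-1}u_0$ be given by Claim~\ref{cl:cycle}, with $h=a+g$ and $g\geq 2$. Let $B,b,S$ be as in Subsection~\ref{subsec:attached}. Every $v\in S$ is spaced. By Fact~\ref{fa:spaced}(1), $j(v)\leq 2$ if $t(v)\leq 1$, and $j(v)\leq a-2$ otherwise. So $j(v)\leq c-2$ and $d_B(v)\geq 3$. In particular, $B$ is $2$-connected and has at least four vertices. For $v\in S$, put
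\[
\tau(v)=\max\{t(v)-1,0\},\qquad \eta(v)=\max\{j(v)-2,0\}.
\]
Fact~\ref{fa:spaced}(1) also gives
\begin{equation}\label{eq:tau}
\eta(v)/2\leq\tau(v)\leq a/3.
\end{equation}

The next claim shows that few edges of $B$ meet vertices with many wide gaps.

\begin{claim}\label{cl:count}
In every orientation of $B$, the out-degrees satisfy
\[
\sum_{v\in S}\tau(v)d^+(v)\leq a+\sum_{v\in S}\big(a-2\eta(v)\big).
\]
\end{claim}

\begin{proof}
For $v\in V(B)$, let $T(v)=\{i\in[0,2h-1]:u_iv\in E(G)\}$. Let $I(v)$ be the set of $q\in[0,2a-1]$ such that $u_q$ and $v$ are in different parts of $G$; thus $|I(v)|=a$. For $X\subseteq V(B)\setminus\{v\}$, let $L(v,X)$ be the set of elements of $I(v)$ of the form $i+|P|$, where $P$ is a path in $B[X\cup\{v\}]$ from some vertex $x$ to $v$, possibly trivial, and $i\in T(x)$. These sets increase with $X$. Put
\[
F(v)=\{i'-2g:\ i'\in T(v),\ i'\geq 2g\}\subseteq I(v).
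\]

We have $L(v,X)\cap F(v)=\emptyset$. Indeed, suppose that $i+|P|=i'-2g$ with $i'\in T(v)$. Replacing the arc $u_iu_{i+1}\ldots u_{i'}$ of $C$ by $u_iPu_{i'}$ gives a cycle of length $2h-2g+2=2a+2$, contrary to (3).

A spaced vertex has at most two neighbors among any $2g$ consecutive vertices of $C$. So for $v\in S$, both $F(v)$ and $L(v,\emptyset)=T(v)\cap[0,2h-2g-1]$ have at least $\eta(v)$ elements. Hence
\begin{equation}\label{eq:capacity}
|L(v,V(B)\setminus\{v\})|-|L(v,\emptyset)|\leq
\begin{cases}a-2\eta(v),&\text{if } v\in S;\\ a,&\text{if } v=b.\end{cases}
\end{equation}

For distinct $v,v'\in V(B)$ and $X\subseteq V(B)\setminus\{v,v'\}$, put
\[
\Delta(v,v',X)=|L(v,X\cup\{v'\})|-|L(v,X)|\geq0.
\]
We claim that if $v\in S$ and $vv'\in E(B)$, then
\begin{equation}\label{eq:exchange}
\Delta(v,v',X)+\Delta(v',v,X)\geq\tau(v).
\end{equation}
At least $\tau(v)$ wide gaps of $v$ avoid the edge $u_{2h-1}u_0$. Let $u_i\ldots u_{i'}$ be one of them, so that $i+2\leq i'-2g$. Then $i\in L(v,X)$, while $i'-2g\in F(v)$. So there is $q\in[i,i'-2g-2]$ with $q\in L(v,X)$ and $q+2\in I(v)\setminus L(v,X)$. Appending the edge $vv'$ to a path shows that $q+1\in L(v',X\cup\{v\})$. If $q+1\notin L(v',X)$, then $q+1$ is counted by $\Delta(v',v,X)$. Otherwise, appending $v'v$ shows that $q+2\in L(v,X\cup\{v'\})$, and $q+2$ is counted by $\Delta(v,v',X)$. Different gaps give different numbers $q$, and \eqref{eq:exchange} follows.

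Order $V(B)\setminus\{v\}$ uniformly at random, let $X$ be the set of vertices before $v'$, and let $\mu(v,v')$ be the expectation of $\Delta(v,v',X)$. A given subset $X$ of $V(B)\setminus\{v,v'\}$ occurs with probability
\[
\frac{|X|!\,(n(B)-2-|X|)!}{(n(B)-1)!},
\]
which does not change when $v$ and $v'$ are exchanged. So \eqref{eq:exchange} gives $\mu(v,v')+\mu(v',v)\geq\tau(v)$ for every edge directed from $v\in S$ to $v'$. For fixed $v$, the sum $\sum_{v'\neq v}\mu(v,v')$ telescopes to the left side of \eqref{eq:capacity}. Summing over the edges now proves the claim.
\end{proof}

Let $j=\max\{j(v):v\in S\}\geq 1$ and $j^*=\min\{j,4\}$.

\begin{claim}\label{cl:paths}
Any two distinct vertices $x,y$ of $B$ are joined in $B$ by $c-j^*$ paths whose lengths form an arithmetic progression with common difference two.
\end{claim}

\begin{proof}
Every vertex of $S$ has degree at least $c+1-j$ in $B$. So for $j\leq 4$ the claim follows from Theorem~\ref{thm:COY}. Assume that $j\geq 5$. Then Fact~\ref{fa:spaced}(1) gives $a\geq 9$. Put $s=c-4$, so that $s\geq a-4\geq 5$.

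Suppose first that there is a nonempty set $S'\subseteq S$ each of whose vertices has at least $s+1$ neighbors in $S'\cup\{b\}$. Take a component of $B[S'\cup\{b\}]$ that meets $S'$. Let $H$ be this component if it has no cut-vertex. Otherwise, let $H$ be an end block of it that either avoids $b$ or has $b$ as its cut-vertex. Then $H$ is $2$-connected, and all its vertices but at most one have degree at least $s+1$ in $H$. Since $B$ is $2$-connected, it has two disjoint paths from $\{x,y\}$ to $V(H)$, each meeting $H$ only in its last vertex. Applying Theorem~\ref{thm:COY} in $H$ to these two last vertices gives the required $s$ paths.

Suppose now that there is no such set. Then we can delete the vertices of $S$ one at a time so that each has at most $s$ neighbors in what remains of $B$. Direct every edge away from the end that is deleted first. For $v\in S$, put $\varepsilon(v)=s-d^+(v)\geq 0$. All sums below are over $v\in S$. Since $S$ avoids $C$, hypothesis (2) gives
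\[
\sum\big(d^+(v)+j(v)\big)=\rho(S)\geq(s+4)|S|.
\]
As $j(v)\leq\eta(v)+2$, it follows that
\begin{equation}\label{eq:lower}
\sum\eta(v)\geq 2|S|+\sum\varepsilon(v).
\end{equation}
By \eqref{eq:tau}, $\tau(v)d^+(v)=\tau(v)s-\tau(v)\varepsilon(v)\geq\frac{a-4}{2}\eta(v)-\frac a3\varepsilon(v)$. Substituting this into Claim~\ref{cl:count}, we obtain
\begin{equation}\label{eq:upper}
\frac a2\sum\eta(v)-\frac a3\sum\varepsilon(v)\leq a+a|S|.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give $\sum\varepsilon(v)\leq 6$. However, the last two deleted vertices have out-degrees at most $2$ and $1$, so $\sum\varepsilon(v)\geq 2s-3\geq 7$, a contradiction.
\end{proof}

It remains to add the paths along $C$ to those in $B$. We shall find $z\in S$, a vertex $u\in V(C)$ not adjacent to $z$, an integer $\lambda'$ and a set $D$ of integers such that $G[V(C)\cup\{z\}]$ has a $(z,u)$-path of length $\lambda'+2d$ for every $d\in D$, and
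\begin{equation}\label{eq:goal}
D+[0,c-j^*-1]\supseteq[0,k-1].
\end{equation}
By Fact~\ref{fa:attached}(2) and Claim~\ref{cl:paths}, $G$ then has cycles of $k$ consecutive even lengths. Since $k$ is odd, these cover all residues. We are now free to renumber $C$.

\setcounter{case}{0}
\begin{case}
$t(v)\leq 1$ for all $v\in S$.
\end{case}

Here $j^*=j\leq 2$. Choose $z\in S$ with $j(z)=j$. We may assume that $z$ is adjacent to $u_0$ and, if $j=2$, to $u_{2h-2}$. Let
\[
i=h-j+1-\frac{k-1}{2}.
\]
Since $h\geq a+2$ and $5\leq k\leq 2a+1$, we have $1\leq i\leq h-2$. So $u=u_i$ is not adjacent to $z$. Going both ways around $C$ gives $(z,u)$-paths of lengths $i+1$ and $i+k$ if $j=1$, and of lengths $i+1$, $i+3$, $i+k$ and $i+k+2$ if $j=2$. Thus we may take $\lambda'=i+1$ and $D=[0,j-1]+\{0,\frac{k-1}{2}\}$. The left side of \eqref{eq:goal} is $[0,c-2]+\{0,\frac{k-1}{2}\}$. This contains $[0,k-1]$, because $c-2\geq\frac{k-1}{2}$.

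\begin{case}
$t(v)\geq 2$ for some $v\in S$.
\end{case}

Every vertex of $S$ with at least three neighbors on $C$ has at least two wide gaps. So we can choose $z\in S$ with $j(z)=j$ and $t=t(z)\geq 2$. Number $C$ so that $z$ is adjacent to $u_0$ and the edge $u_{2h-1}u_0$ lies in a longest gap of $z$. The vertex $u=u_{2h-1}$ is not adjacent to $z$. Let $T=\{i\in[0,h-1]:u_{2i}z\in E(G)\}$. For $i\in T$, the two $(z,u)$-paths that start with $zu_{2i}$ and then follow $C$ have lengths $2+2i$ and $2+2(h-1-i)$. Thus we may take $\lambda'=2$ and $D=T\cup(h-1-T)$. This set contains $0$ and $h-1$.

We claim that consecutive elements of $D$ differ by at most $a-j$. Recall that $a-j\geq 2$. If a wide gap of $z$ has length $2p$, then $h\geq p+(t-1)(g+1)+(j-t)$. Hence $p\leq a-j+1$, with equality only if $t=2$ and the other wide gap has length $2g+2$. The differences between consecutive elements of $T\cup\{h-1\}$ are the half-lengths of the gaps, except that the last difference is one less. So the claim holds unless $t=2$ and the wide gap avoiding $u_{2h-1}u_0$ has half-length $a-j+1$. In that case the longest gap has length $2g+2$, and so both wide gaps do. Then $\max T=h-g-1$, which gives $g\in D$. The only excessive difference is between $i$ and $i+g+1$ for some $i\in\{0,1\}$, and $g$ lies strictly between these numbers. The claim follows.

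Since $a-j\leq c-j^*$, the left side of \eqref{eq:goal} is the whole interval $[0,h+c-j^*-2]$. Finally,
\[
h+c-j^*-2\geq a+c-4\geq k-1.
\]
So \eqref{eq:goal} holds, and the lemma is proved.

\section{Concluding remarks}\label{sec:concluding}

We close with the two odd residues not covered by Theorem~\ref{thm:main}. The upper bounds below improve on the bound $k-1$ from \cite{BGLP} for $k\geq 11$ and $k\geq 9$, respectively.

\begin{theorem}\label{thm:small}
For every odd $k\geq 5$,
\[
\frac k2\leq c_{1,k}\leq\frac{k+7}{2}\qquad\text{and}\qquad\frac{k+1}{2}\leq c_{3,k}\leq\frac{k+5}{2}.
\]
\end{theorem}

\begin{proof}
The lower bounds come from the constructions in \cite{BGLP}, namely connected graphs whose blocks are copies of $K_k$, and complete bipartite graphs with one part of size $(k+1)/2$.

Let $\ell\in\{1,3\}$, $a=(k+\ell-2)/2$ and $c=k-a+3=(k-\ell+8)/2$. Then $c\geq\max\{a,\theta\}$. Suppose that some graph $G$ without $(\ell\bmod k)$-cycles has $e(G)>c(n(G)-1)$, and take one of minimum order. By minimality, $G$ is $c$-dense and $2$-connected. By Lemmas~\ref{lem:cut} and~\ref{lem:nonbip}, it is $3$-connected and bipartite. It has no cycle of length $2a+2=k+\ell$. Hence Lemma~\ref{lem:bip} yields an $(\ell\bmod k)$-cycle, a contradiction.
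\end{proof}

The restriction $\ell\geq 5$ in Theorem~\ref{thm:main} pays for the edges between the cycle $C$ and the block $B$, most of which our cycles do not use. A positive answer to the following problem would settle the bipartite case for $\ell=3$.

\begin{problem}
Does Lemma~\ref{lem:bip} remain true for $c=a$ and $k=2a-1\geq5$?
\end{problem}

\end{document}
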